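\documentclass[prx,nobibnotes,nofootinbib,twocolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks[1]

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rc}{r_{\rm cr}}
\newcommand{\mc}{m_{\rm cr}}
\newcommand{\Rkk}{\mathcal{R}_{kk}}
\newcounter{res}
\newenvironment{result}{\par\medskip\noindent\refstepcounter{res}%
\textbf{Result \theres.}\ \itshape}{\par\medskip}

\begin{document}

\title{Exact solution of the Ori model and the fate of the Hayward core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Ori model for the Hayward black hole in closed form, for an arbitrary ingoing flux and without a late-time approximation. Both for a Price tail and for Hawking evaporation, mass-inflation connects smoothly to the late-time attractor if and only if the outgoing shell has positive energy. As the key result, we determine the spacetime behind the shell. For a tail decaying as $v^{-p}$, the Cauchy horizon splits into a Kr\'olak-strong segment and a segment across which the metric has a $C^{1,\alpha}$ extension, with $\alpha=p/(2p+1)$. For an evaporating black hole, every positive-energy shell creates a curvature singularity inside the core at finite advanced time. Hence, reaching the attractor does not imply that the core is stable.
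\end{abstract}
\maketitle

%----------------------------------------
\section{Introduction}
%----------------------------------------
Regular black holes replace the singularity of general relativity by a core of finite curvature, usually at the price of a Cauchy horizon. It is then natural to ask whether the core survives a perturbation. In the Reissner-Nordstr\"om geometry, crossing streams of radiation drive an exponential growth of the mass function at this horizon \cite{PI,Ori}. Bonanno, Khosravi, and Saueressig found that in the Hayward geometry \cite{Hayward} this mass-inflation gives way to power-law attractors \cite{BKS1,BKS2}. The comment \cite{Comment} objected that an exponential phase comes first, and the reply \cite{Reply} exhibited numerical solutions which pass from that phase to the attractor. In this work, we solve the model exactly and determine what the attractors imply for the core.

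%----------------------------------------
\subsection{What is known}
%----------------------------------------
The reply \cite{Reply} treats one value of the core scale and one initial radius, and leaves the basin-of-attraction open. Three other works bear directly on this question. Carballo-Rubio \emph{et al.}\ \cite{CR21} truncated the dynamics at late times to a Bernoulli equation. They obtained the growth $v^{p+1}$ of the Misner-Sharp mass and noted that the inner mass parameter passes through a pole on the way. Bonanno, Panassiti, and Saueressig \cite{BPS} charted the basin through phase portraits and concluded that the attractor is generic. They also reported a merely logarithmic growth for a collapse model from asymptotic safety. Most recently, Borissova \cite{Borissova} combined numerical integration with the truncated equation. She found that a positive-energy shell evolves continuously while a negative-energy shell meets a divergence at finite time. She also related the attractor to the singularity of the negative-mass Hayward metric and extended the scaling laws to other geometries.

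To our knowledge, all these results rest on numerical integration or late-time expansions, and probe the geometry only at the shell or at the horizon radius. On this basis, \cite{BKS1} argued that the singularity is Kr\'olak-weak and proposed that a $C^1$ extension exists. For an evaporating black hole, \cite{BKS2} found a singularity only at infinite advanced time, out of reach of radially falling observers.

%----------------------------------------
\subsection{What we establish}
%----------------------------------------
Working with the same model, we prove the following.
\begin{enumerate}
\item The untruncated junction equation is solvable by quadratures for any ingoing flux (Result \ref{res.exact}).
\item The basin-of-attraction consists exactly of the positive-energy shells. For a Price tail this proves, for all initial data, the behavior seen in \cite{Reply,CR21,Borissova} (Result \ref{res.price}). The same criterion holds for evaporation (Result \ref{res.evap}).
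\item With accretion the core stays free of singularities at all finite times. With evaporation it becomes singular at a finite time (Result \ref{res.core}).
\item For a Price tail, the proposed $C^1$ extension fails within spherical symmetry on one segment of the Cauchy horizon and exists on another (Result \ref{res.ch}).
\item For a Price tail, the criterion for the basin extends to general power-law attractors. The logarithmic regime of \cite{BPS} cannot be reached from a positive mass parameter without crossing a singularity (Result \ref{res.general}).
\end{enumerate}
Newton's constant is set to one, and $X\simeq Y$ means $X/Y\to1$ as $v\to\infty$.

%----------------------------------------
\subsection{Why is the model exactly solvable?}
%----------------------------------------
An outgoing pressureless null shell $\Sigma$ of radius $R$ separates an outer sector $(-)$ with $r>R$ from an inner sector $(+)$ with $r<R$. In each sector
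\be\label{metric}
ds^2=-f_\pm\,dv_\pm^2+2\,dv_\pm dr+r^2d\Omega^2 ,
\ee
where $f_\pm=f(r,m_\pm(v_\pm))$ and $f=1-2M/r$. The Hayward geometry has the Misner-Sharp mass
\be\label{hayward}
M=\frac{m r^3}{r^3+2ml^2}\,.
\ee
We write $v\equiv v_-$, use a dot for $d/dv$, and denote the values of $f_\pm$ and $M$ on the two sides of the shell by $F_\pm(v)$ and $M_\pm(v)$. The Kretschmann scalar satisfies
\be\label{kretsch}
K=(\partial_r^2f)^2+\frac{4(\partial_rf)^2}{r^2}+\frac{4(1-f)^2}{r^4}\ge\frac{16M^2}{r^6}\,,
\ee
so a divergence of $M$ at finite $r$ is a curvature singularity.

Consider an outgoing radial null geodesic in either sector, with affine parameter $\lambda$ and tangent $k^\mu$. Setting $z=d\lambda/dv_\pm$ and $\Rkk=\mathcal{R}_{\mu\nu}k^\mu k^\nu$, with $\mathcal{R}_{\mu\nu}$ the Ricci tensor, one has
\begin{align}
\frac{dr}{dv_\pm}&=\frac{f_\pm}{2}\,,\qquad \frac{d\ln z}{dv_\pm}=\frac{\partial_rf_\pm}{2}\,,\label{geo}\\
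\Rkk&=-\frac2r\frac{d^2r}{d\lambda^2}=-\frac{1}{rz^2}\frac{\partial f_\pm}{\partial v_\pm}\,.\label{ray}
\end{align}
The matching conditions state that $R$ and $\lambda$ agree on the two sides of $\Sigma$ \cite{Ori,BI}. We use the variable
\be\label{defw}
w\equiv\frac{z_+}{z_-}=\frac{dv}{dv_+}\,.
\ee
The first equation in \eqref{geo} gives $\dot R=F_-/2$ and
\be\label{jump}
F_+=wF_-\,,\qquad M_+-M_-=-R\dot R\,(w-1)\,.
\ee
Integrating the Raychaudhuri equation across $\Sigma$ along the transverse null vector $-z\,\partial_r$ gives the surface energy density $(z_+-z_-)/4\pi R$. Thus \emph{the shell has positive energy precisely when $w>1$}. In the trapped region this is equivalent to $M_+>M_-$.

Next, we eliminate $m$ from $\partial_rf$ in favor of $f$, as done for the Misner-Sharp mass in \cite{CR21}, and write $\partial_rf=G(r,f)$. The second equation in \eqref{geo} then yields
\be\label{master}
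\dot w=\tfrac12\big[G(R,wF_-)-w\,G(R,F_-)\big]\,.
\ee
Differentiating $F_+=wF_-$ shows that, wherever $F_-\neq0$, this is equivalent to
\be\label{flux}
\frac{\partial f_+}{\partial v_+}\Big|_\Sigma=w^2\,\frac{\partial f_-}{\partial v}\Big|_\Sigma\,,
\ee
which is the flux condition integrated in \cite{BKS1,BKS2,CR21,BPS,Borissova}. The form \eqref{master} stays regular when the shell crosses an apparent horizon.

For the Hayward geometry,
\be\label{Ghay}
G(r,F)=\frac{1-F}{r}-\frac{3l^2}{r^3}(1-F)^2\,.
\ee
The term linear in $F$ cancels in \eqref{master}, and the rest factorizes,
\begin{gather}
\dot w=(w-1)(\kappa-\epsilon\,w)\,,\label{logistic}\\
\kappa\equiv\frac{3l^2-R^2}{2R^3}\,,\qquad \epsilon\equiv\frac{3l^2F_-^2}{2R^3}\ge0\,.\label{coeff}
\end{gather}
Both coefficients are fixed by the outer sector. The function $y\equiv1/(w-1)$ therefore obeys the \emph{linear} equation
\be\label{linear}
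\dot y=-(\kappa-\epsilon)\,y+\epsilon\,.
\ee

\begin{result}\label{res.exact}
Let $m_-(v)>0$ be any continuously differentiable function, and let $\delta\equiv w(v_i)-1$ at the initial time $v_i$. Define
\be\label{EI}
E(v)=\exp\int_{v_i}^v(\kappa-\epsilon)\,dv',\quad I(v)=\int_{v_i}^v\epsilon E\,dv'.
\ee
Then
\be\label{exact}
M_+=M_--R\dot R\;\frac{\delta\,E}{1+\delta\,I}\,.
\ee
For $\delta>0$, the mass $M_+$ is finite and $w>1$ at every finite $v$. For $\delta<0$, the shell meets a curvature singularity when $I$ reaches $1/|\delta|$.
\end{result}

Indeed, \eqref{linear} integrates to $y=(\delta^{-1}+I)/E$, and $I\ge0$ is non-decreasing. For $\delta>0$ this is positive. For $\delta<0$, $w$ diverges when $I=1/|\delta|$. Since $\epsilon w=3l^2F_-F_+/2R^3$, a bounded $F_+$ would make \eqref{logistic} a linear equation with bounded coefficient, which excludes this divergence. Hence $F_+$ is unbounded, and so is $K$ by \eqref{kretsch}.\footnote{For $-1<\delta<0$, $w$ first passes through zero, where $v_+$ diverges. As in the literature, we continue the differential equation through this point and also admit $\delta\le-1$. Discarding these solutions would not change the basins found below.} The case $\delta=0$ is the solution without a shell.

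The inner mass parameter is recovered from
\be\label{mplus}
m_+=\frac{R^3M_+}{R^3-2l^2M_+}\,.
\ee
Its pole is harmless \cite{CR21,Borissova}. In terms of $\mu\equiv1/(2l^2m_+)$,
\be\label{fmu}
f_+=1-\frac{r^2}{l^2(1+\mu r^3)}\,,\quad 1+\mu R^3=\frac{R^2}{l^2(1-F_+)}\,,
\ee
and the metric passes smoothly through $\mu=0$.

All asymptotic statements below rely on one elementary fact. Let $a\simeq a_0v^{-\gamma}$ and $s\simeq s_0v^j$ be continuous, with $a_0>0$, $0\le\gamma<1$, and $s_0\ne0$. Then every solution of
\be\label{lemma}
\dot X=-aX+s\qquad\text{satisfies}\qquad X\simeq s/a\,.
\ee
To see this, let $\mathcal{A}=\int a\,dv$. The derivative of $Xe^{\mathcal{A}}$ is $se^{\mathcal{A}}$. The function $(s_0/a_0)v^{j+\gamma}e^{\mathcal{A}}$ diverges and has derivative $\simeq se^{\mathcal{A}}$. L'H\^opital's rule gives \eqref{lemma}.

%----------------------------------------
\subsection{Charting the basin-of-attraction}
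\label{sec.price}
%----------------------------------------
We first take the Price tail
\be\label{price}
m_-=m_0-\beta v^{-p},\qquad\beta>0,\quad p>1,
\ee
with $m_-(v_i)>0$. The final black hole is non-extremal: $f(r,m_0)$ is negative precisely between two zeros, and the inner one, $r_0$, has surface gravity $\kappa_0=-\frac12\partial_rf(r_0,m_0)>0$. The shell may start anywhere in the trapped region, $F_-(v_i)<0$. Along the shell,
\be\label{Fdot}
\dot F_-=\tfrac12G(R,F_-)\,F_-+\dot m_-\,\partial_mf\,.
\ee
Since $\partial_mf<0$, the source is negative and $F_-$ stays negative. Thus $R$ decreases. It remains above $r_0$, because $f(R,m_0)<F_-<0$. Its limit must be a zero of $f(r,m_0)$, so $R\to r_0$. Applying \eqref{lemma} to \eqref{Fdot} gives
\be\label{bg}
\begin{gathered}
F_-\simeq-2pb\,v^{-p-1},\qquad R-r_0\simeq b\,v^{-p},\\
\chi\equiv\frac{\dot m_-\,\partial_mf}{F_-}\to\kappa_0\,,
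\end{gathered}
\ee
with $b=\beta|\partial_mf(r_0,m_0)|/2\kappa_0$. This argument holds for any smooth $f$ with these properties. For the Hayward geometry, $b=\beta r_0/(4m_0^2\kappa_0)$, $r_0>l$, and $\kappa\to\kappa_0$.

\begin{result}\label{res.price}
For the tail \eqref{price}, every solution with $\delta>0$ exists for all $v\ge v_i$ and approaches the attractor
\be\label{attr}
M_+\simeq\frac{2\kappa_0^2m_0^2r_0^3}{3p\beta l^2}\,v^{p+1}.
\ee
Every solution with $\delta<0$ meets a curvature singularity at finite $v$.
\end{result}

By \eqref{lemma}, all solutions of \eqref{linear} satisfy $y\simeq\epsilon/\kappa_0$. For $\delta>0$ this gives
\be\label{wlate}
w\simeq\frac{2\kappa_0r_0^3}{3l^2F_-^2}\,,\qquad F_+\simeq\frac{2\kappa_0r_0^3}{3l^2F_-}\,,
\ee
and \eqref{attr} follows from \eqref{bg}. The coefficient agrees with the truncated analysis \cite{CR21}. The ratio $I/E$ also solves \eqref{linear}. As $\kappa-\epsilon-\kappa_0=O(v^{-p})$ is integrable, $E\simeq E_0e^{\kappa_0v}$ with $E_0>0$. Hence $I\simeq\epsilon E/\kappa_0\to\infty$, and Result \ref{res.exact} settles the case $\delta<0$.

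The exact solution also describes the transition between the two scaling regimes. For $\delta>0$, \eqref{exact} reads
\be\label{harmonic}
\frac1{M_+-M_-}=\frac1{M_{\rm exp}}+\frac1{M_{\rm pow}}\,.
\ee
Here $M_{\rm exp}\equiv\delta R|\dot R|E$ grows like $v^{-p-1}e^{\kappa_0v}$, which is the standard mass-inflation law. The function $M_{\rm pow}\equiv R|\dot R|E/I$ is independent of $\delta$ and asymptotic to \eqref{attr}. At all times $M_+-M_-$ lies within a factor of two of the smaller of them, and it never exceeds $M_{\rm pow}$. The two cross exactly once, at the time $v_\times$ where $\delta I=1$. For weak shells, $\delta\to0$,
\be
\kappa_0v_\times=\ln\frac1\delta+(2p+2)\ln\ln\frac1\delta+O(1)\,.
\ee
The shell with the opposite sign of $\delta$ becomes singular at exactly this time.

%----------------------------------------
\subsection{On extending the solution to \\ evaporating black holes}
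\label{sec.evap}
%----------------------------------------
Hawking radiation drives the Hayward black hole towards a remnant with horizon radius $\rc=\sqrt3\,l$ and mass $\mc=3\rc/4$. The mass-loss law of \cite{BKS2} entails
\be\label{hawking}
m_->\mc,\quad m_--\mc\simeq\frac Av,\quad\dot m_-\simeq-\frac A{v^2},
\ee
with a constant $A>0$. We use only these properties, so $m_-$ may include a Price tail or any finite epoch of accretion. We take $0<R(v_i)\le\rc$. This covers all shells near the inner horizon, which lies below $\rc$.

\begin{result}\label{res.evap}
In the background \eqref{hawking}, every solution with $\delta>0$ has finite $M_+$ for all $v\ge v_i$ and approaches the attractor $M_+\simeq-v$ of \cite{BKS2}. Every solution with $\delta<0$ meets a curvature singularity on the shell at finite $v$.
\end{result}

Setting $x=\rc-R$, one has identically
\be\label{Fx}
F_-=\frac{x^2(R+\rc/2)-2(m_--\mc)(R^2-l^2)}{R^3+2m_-l^2}\,.
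\ee
This is negative at $x=0$, so $x>0$ for $v>v_i$. For any $x_0>0$, it is bounded below by a positive constant on $x\ge x_0$ at late times, so $x\to0$. For $U=x\sqrt v$, the equation $\dot x=-F_-/2$ becomes
\be
2\rc^2\sqrt v\;\dot U=[1+o(1)]\,B^2-[1+o(1)]\,U^2 ,
\ee
where $B=(8A\rc/9)^{1/2}$ and a term $\rc^2U/\sqrt v$ has been absorbed into the errors. Since $U>0$ and $\int dv/\sqrt v$ diverges, $U\to B$. It follows that $F_-=O(1/v)$ and $\kappa\simeq B/(\rc^2\sqrt v)$.

Now \eqref{Fdot} is of the form \eqref{lemma}, with $a=\kappa+O(F_-)\simeq\kappa$. Since $\partial_mf\to-8/(9\rc)$, its source is $s\simeq B^2/(\rc v)^2$. Applying \eqref{lemma} first to \eqref{Fdot} and then to \eqref{linear} yields
\be
F_-\simeq\frac{B}{v^{3/2}}\,,\qquad y\simeq\frac\epsilon\kappa\simeq\frac{B\rc}{2v^{5/2}}\,.
\ee
For $\delta>0$, \eqref{jump} then gives $M_+\simeq-\rc F_-/2y\simeq-v$. Moreover, $I/E\simeq\epsilon/\kappa$ while $\ln E$ grows like $\sqrt v$. Thus $I\to\infty$, which settles the case $\delta<0$.

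%----------------------------------------
\subsection{Does the core remain regular?}
%----------------------------------------
On both attractors $m_+$ is negative. The metric \eqref{hayward} is then singular at
\be
r_s=(-2l^2m_+)^{1/3}.
\ee
Since the inner sector covers only $r<R$, the fate of the core depends on the side of the shell on which $r_s$ lies. The two attractors differ in this respect.

\begin{result}\label{res.core}
Let $\delta>0$. If $\dot m_-\ge0$ and the shell starts in the trapped region, the inner sector contains no curvature singularity at any finite $v$. In the evaporating setting of Sect.\ \ref{sec.evap}, there is a finite time after which the inner sector contains a curvature singularity at $0<r_s<R$. Every later ingoing radial light ray ends on it at finite affine parameter.
\end{result}

In the first case \eqref{Fdot} preserves $F_-<0$, so $F_+=wF_-<0$. By \eqref{fmu}, $\mu$ is finite and $1+\mu R^3>0$. Then $1+\mu r^3>0$ for all $0\le r\le R$, and $f_+$ is regular there.

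In the second case Result \ref{res.evap} shows that $M_+<0$ after a finite time. Eq.\ \eqref{mplus} then gives $m_+<0$ and
\be\label{rs}
r_s^3=R^3\,\frac{2l^2|M_+|}{R^3+2l^2|M_+|}<R^3 .
\ee
As $r$ decreases to $r_s$, $M\to-\infty$ and $K$ diverges. The radius $r$ is an affine parameter on the rays $v_+={\rm const}$, which completes the proof.

Eq.\ \eqref{rs} shows that the singularity emerges from the center when $M_+$ changes sign. It then closes in on the shell from behind, $R-r_s\simeq\rc^2/2v$. The power-law growth of the curvature on the shell found in \cite{BKS2} thus records the approach of a singularity which is already present.

The loss of regularity need not wait for the remnant phase. Suppose that on an interval $[v_1,v]$ the shell moves outward within $l\le R\le\rc$, as it does when trailing the inner horizon of an evaporating black hole, and that $M_+\ge0$ throughout. Then $F_+\le1$, so $\epsilon w\le3l^2\dot R/R^3$ and $\int\epsilon w\,dv'\le1$. Integrating \eqref{logistic} and using $(w-1)F_-<F_+\le1$ gives the bound
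\be\label{time}
\int_{v_1}^v\kappa\,dv'<1+\ln\frac1{[w(v_1)-1]\,F_-(v)}\,.
\ee
As an estimate, the adiabatic values for $m_-\gg l$ are $\kappa\approx1/l$ and $F_-\approx l^2|\dot m_-|/2m_-^2$. The available time is then of order $l$ times a logarithm, far below the evaporation time. That exponential growth operates at slowly moving inner horizons was shown in \cite{CR24}. Here it ends in an actual singularity.

%----------------------------------------
\subsection{Resolving the Cauchy horizon}
%----------------------------------------
We return to the Price tail with $\delta>0$. By \eqref{bg} and \eqref{wlate}, $v_+=\int dv/w$ tends to a finite value $v_*$, which marks the Cauchy horizon of the inner sector, and
\be\label{t}
t\equiv v_*-v_+\simeq{\rm const}\times v^{-2p-1}.
\ee
Each sphere of this horizon is the endpoint of an outgoing radial light ray, so we classify these rays. We call the endpoint Kr\'olak-strong if $\int\Rkk\,d\lambda$ diverges \cite{CK}.

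\begin{result}\label{res.ch}
A single ray divides the outgoing radial light rays behind the shell into two non-empty open families. All rays reach the Cauchy horizon at finite affine parameter.
\begin{enumerate}
\item On the family adjacent to the shell, $r\to r_0$ and $M$ obeys \eqref{attr}. On the dividing ray, $r\to r_0$ and $M\simeq r_0^4v^p/(6l^2b)$. All these endpoints are Kr\'olak-strong, and no spherically symmetric $C^1$ extension across them exists.
\item On the other family, $r$ tends to limits which fill the interval $(0,r_0)$, while $M$ and $K$ stay bounded. Across this segment the metric has an extension of class $C^{1,\alpha}$ with
\be
\alpha=\frac p{2p+1}\,,
\ee
but none of class $C^2$.
\end{enumerate}
\end{result}

\emph{The ray equation.} Since $F_+\to-\infty$, \eqref{fmu} gives $\mu\to-r_0^{-3}$. We restrict to times after which $\mu<0$, so that $r_s>R>r_0$ and $r_s\to r_0$. Then
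\be\label{fC}
f_+=-\frac{C(r,r_s)}{r_s-r}\,,
\ee
where
\be
C(r,r_s)=\frac{r^2r_s^3}{l^2(r^2+rr_s+r_s^2)}-(r_s-r)
\ee
is smooth and $C(r_0,r_0)=r_0^3/3l^2$. There are two small lengths. By \eqref{bg} and \eqref{wlate} they are
\be\label{Dd}
D\equiv R-r_0\simeq b\,v^{-p},\qquad h\equiv r_s-R\simeq\frac{|\dot R|}{\kappa_0}\,,
\ee
so that $h/D\to0$. An outgoing ray obeys $\dot r=f_+/2w=\dot R\,f_+/F_+$. It can reach neither the shell nor the center at finite $v$. Using \eqref{fC} and the Lipschitz continuity of $C$, its distance $\Delta=R-r$ from the shell satisfies
\be\label{Delta}
\frac{\dot\Delta}{\Delta}=\dot R\;\frac{1+O(h)}{\Delta+h}\,,
\ee
uniformly in $0\le r<R$. For $\eta=\Delta/D$ this becomes
\be\label{eta}
\frac{\dot\eta}{\eta}=\frac{\dot D}{D}\left[\frac{1+O(h)}{\eta+h/D}-1\right].
\ee

\emph{The first family.} Fix $\eta_0\in(0,1)$. After some time, the bracket in \eqref{eta} exceeds a constant $\nu>0$ whenever $\eta\le\eta_0$. Since $\dot D<0$, a ray which has $\eta\le\eta_0$ at any such time keeps this property and obeys $\eta=O(D^\nu)$. Hence the rays with $\liminf\eta<1$ all have $\eta\to0$, and they form a non-empty open family. For them \eqref{Delta} gives $v\dot\Delta/\Delta\to-\infty$, so $\Delta$ decays faster than any power of $v$. In particular $\Delta/h\to0$, and \eqref{fC} gives $f_+\simeq F_+$.

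\emph{The second family.} The rays which have $\eta>1$, i.e., $r<r_0$, at some time $v_1$ also form a non-empty open family. For $\mu<0$ one has $f_+<1-r^2/l^2$, so such a ray remains in $r\le\max\{r(v_1),l\}<r_0$. There $f_+$ and its $r$-derivatives are bounded, and so are $M$ and $K$. As the range of $v_+$ is finite, $r$ converges to some $r_\infty<r_0$. This limit is positive because $f_+>0$ near the center. Integrating \eqref{geo} backwards from $v_*$ shows that every $r_\infty\in(0,r_0)$ occurs.

\emph{The dividing ray.} The two families are disjoint and open, so they cannot exhaust the interval of rays. Any remaining ray has $\eta\le1$ and $\liminf\eta\ge1$. Thus $r_s-r\simeq D$, and \eqref{fC} gives the stated growth of $M$. Suppose there were two such rays. The logarithmic $v$-derivative of their separation equals $\partial_rf_+/2w$ at an intermediate radius, which is $O(D^{-2}w^{-1})=O(v^{-2})$. This is integrable, so the separation would have a non-zero limit. That is impossible, since both rays tend to $r_0$.

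\emph{The strong segment.} On the first family and on the dividing ray, $f_+\to-\infty$. By \eqref{Ghay}, $\partial_rf_+$ is eventually negative, so $z$ is bounded by \eqref{geo}. Hence $\lambda=\int z\,dv_+$ has a finite limit, and
\be
\frac{dr}{d\lambda}=\frac{f_+}{2z}\to-\infty\,.
\ee
From \eqref{fmu} one finds $\partial_\mu f_+=l^2r(1-f_+)^2$, so that the flux condition \eqref{flux} reads
\be\label{mudot}
\frac{d\mu}{dv_+}=\frac{\chi\,F_+^2}{l^2R\,(1-F_+)^2F_-}\simeq\frac{\kappa_0}{l^2r_0F_-}\,.
\ee
This is negative, and \eqref{ray} gives $\Rkk>0$. Therefore $\int\Rkk\,d\lambda$ is at least $2/R(v_i)$ times the decrease of $dr/d\lambda$, and diverges. Finally, in an extension of the form $g_{ab}dx^adx^b+r^2d\Omega^2$ with non-degenerate $g_{ab}$ and with $g_{ab},r\in C^1$, the scalar $g^{ab}\partial_ar\,\partial_br=f_+$ would be bounded near the endpoint. Hence no such extension exists.

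\emph{The extendible segment.} Eqs.\ \eqref{bg}, \eqref{t}, and \eqref{mudot} give
\be\label{holder}
\frac{d\mu}{dv_+}\simeq-{\rm const}\times t^{\alpha-1}.
\ee
Setting $\mu=-r_0^{-3}$ for $v_+\ge v_*$ therefore defines a H\"older continuous function of exponent $\alpha$. We continue the rays of the second family with \eqref{geo} and label them by $u=-r_\infty$. In the coordinates $(u,v_+)$ the metric is
\be\label{doublenull}
ds^2=2\,(\partial_ur)\,du\,dv_++r^2d\Omega^2 .
\ee
It is non-degenerate at $v_*$, where $\partial_ur=-1$. Near any point of the segment, $f_+$ is a smooth function of $(r,\mu)$. Thus $r(u,v_+)$ is smooth in $u$, and all its $u$-derivatives are Lipschitz in $v_+$. The remaining first derivatives of the metric are determined by $\partial_{v_+}r=f_+/2$ and $\partial_{v_+}\partial_ur=\frac12\partial_rf_+\,\partial_ur$, which are H\"older continuous of exponent $\alpha$. Hence \eqref{doublenull} is of class $C^{1,\alpha}$. On these rays $z$ has a positive limit, so \eqref{ray} and \eqref{holder} give $\Rkk\simeq{\rm const}\times t^{\alpha-1}$. This is integrable but unbounded, which excludes a $C^2$ extension and completes the proof.

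\medskip
The argument for a Kr\'olak-weak singularity in \cite{BKS1} was based on scalar invariants. Like \eqref{kretsch}, these do not contain the flux $\partial f_+/\partial v_+$, which causes the focusing in \eqref{ray}. That a blueshifted flux can be singular without showing up in the scalars is known from charged black holes \cite{Hiscock}; for the Hayward case see \cite{Iofa}. The new feature is that the non-integrable focusing ends at a definite ray behind the shell. We also note that, for constant $C$, the ray equation following from \eqref{fC} is a Loewner equation. Its driving function $r_s$ has H\"older exponent $\alpha<1/2$, below the threshold at which the capture of an interval of trajectories becomes possible \cite{MR,Lind}. The proof above does not rely on this analogy.

%----------------------------------------
\subsection{Towards general regular black holes}
%----------------------------------------
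The factorization \eqref{logistic} holds whenever $G=g_0(r)+g_1(r)F+g_2(r)F^2$, with $\kappa=-g_0/2$ and $\epsilon=-g_2F_-^2/2$. Thus \eqref{exact} also solves the model for the Reissner-Nordstr\"om and Bardeen geometries, where $g_2=0$. The same is true for the renormalization group improved black hole \cite{BR}, $M=mr^3/[r^3+\omega(2r+9m)]$, for which
\be
g_2=-\frac{9\omega\,(3r^2+2\omega)}{2r^3(r^2+2\omega)}<0\,.
\ee
The basin-of-attraction can be determined even without a closed form. We take a background with the properties used in Sect.\ \ref{sec.price}, and assume that both sectors are described by the same continuously differentiable function $G$. Conditions on $G$ are meant uniformly in $r_0\le r\le R(v_i)$.

\begin{result}\label{res.general}
(i) Suppose that $G/|F|^n\to-c(r)$ as $F\to-\infty$, with $n>1$ and $c>0$ continuous. A solution exists for all $v\ge v_i$ and satisfies
\be\label{genattr}
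M_+\simeq\frac{r_0}2\left[\frac{\kappa_0\,v^{p+1}}{p\,b\,c(r_0)}\right]^{1/(n-1)}
\ee
if and only if $\delta>0$.

(ii) Suppose instead that, for a constant $c$, $G\ge-c(1+|F|)$ for $F\le0$ and $G\le c(1+F)$ for $F\ge0$. Every solution with $\delta\ne0$ either becomes singular at finite $v$ or obeys $\liminf v^{-1}\ln|M_+|\ge\kappa_0$.
\end{result}

Let $J=F_--F_+=2(M_+-M_-)/R$. Eqs.\ \eqref{master} and \eqref{Fdot} give
\be\label{J}
\dot J=\chi J+\tfrac12|F_-|\,\big[G(R,F_+)-G(R,F_-)\big]\,.
\ee
By uniqueness, $J$ keeps the sign of $\delta$. For any fixed $L$, the mean value theorem gives $\dot J/J=\chi+O(F_-)$ while $|J|\le L$. This exceeds $\kappa_0/2$ at late times. Hence $|J|\to\infty$ on every global solution with $\delta\neq0$.

In case (i), $\delta\le0$ implies $M_+\le M_-$, which excludes \eqref{genattr}. For $\delta>0$ we have $F_+<0$, where $G$ is bounded above. So \eqref{J} excludes a divergence at finite $v$, and $J\to\infty$. The function $Z=J^{1-n}$ then obeys
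\be
\frac{\dot Z}{n-1}=-\chi Z+\tfrac12\,[c(r_0)+o(1)]\,|F_-|\,,
\ee
and \eqref{lemma} yields \eqref{genattr}. In case (ii), a solution can end at finite $v$ only if $|J|$ diverges. On a global solution, the bounds on $G$ turn \eqref{J} into $\dot J/J\ge\chi-O(|F_-|)$, which proves the claim.

The exponent in \eqref{genattr} was obtained from the truncated equation in \cite{CR21}. Part (i) adds the basin and removes the truncation. It covers the renormalization group improved geometry, with $n=2$. It also covers the profiles $M=mr^3[r^{3q}+(2ml^2)^q]^{-1/q}$, $q>0$, of Fan-Wang type \cite{FW}, cf.\ \cite{Borissova}, with the parameter $(2ml^2)^{-q}$ continued through zero. For these,
\be
G=\frac{1-F}r\left[1-3\left(\frac{l^2(1-F)}{r^2}\right)^{q}\,\right],
\ee
so that $n=1+q$.

Part (ii) applies to the collapse model of \cite{BMP}, which \cite{BPS} uses in the form $M=(r^3/6\xi)\ln|1+6\xi m/r^3|$. On the branch $1+6\xi m/r^3>0$, which contains all positive masses,
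\be
G=-\frac{2(1-F)}r+\frac r\xi\left[1-e^{-3\xi(1-F)/r^2}\right],
\ee
and both bounds hold. A solution can leave this branch only through a divergence of $M_+$. Thus a shell starting with $m_+\ge0$ either undergoes eternal mass-inflation or meets a curvature singularity at finite time. It cannot connect smoothly to a logarithmic regime.

All our results are statements about the Ori model as used in \cite{BKS1,BKS2,Reply}. It assumes a thin shell, the junction conditions of general relativity, and an inner metric which keeps its functional form at arbitrarily large curvature. A collapsing body would replace part of the inner sector. Theories in which the Hayward metric is a vacuum solution have different junction conditions \cite{DKS,Bueno} and require a separate analysis.

%----------------------------------------
\section{Conclusion}
%----------------------------------------
The reply \cite{Reply} gave numerical examples in which mass-inflation connects to a late-time attractor. The exact solution \eqref{exact} shows that this happens for all shells of positive energy and for no others, both for a Price tail and for evaporation. The connection does not establish the stability of the core, though. For a Price tail, the core is regular at all finite times, and the Cauchy horizon consists of a Kr\'olak-strong segment followed by a $C^{1,\alpha}$-extendible one. For an evaporating Hayward black hole, every shell of non-zero energy inside the remnant radius produces a curvature singularity at finite advanced time: on the shell if its energy is negative, and behind it if its energy is positive.

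\begin{thebibliography}{99}

\bibitem{PI} E.~Poisson and W.~Israel, Phys.\ Rev.\ Lett.\ {\bf 63}, 1663 (1989); Phys.\ Rev.\ D {\bf 41}, 1796 (1990).

\bibitem{Ori} A.~Ori, Phys.\ Rev.\ Lett.\ {\bf 67}, 789 (1991).

\bibitem{Hayward} S.~A.~Hayward, Phys.\ Rev.\ Lett.\ {\bf 96}, 031103 (2006).

\bibitem{BKS1} A.~Bonanno, A.-P.~Khosravi, and F.~Saueressig, \emph{Regular black holes with stable cores}, Phys.\ Rev.\ D {\bf 103}, 124027 (2021), arXiv:2010.04226.

\bibitem{BKS2} A.~Bonanno, A.-P.~Khosravi, and F.~Saueressig, \emph{Regular evaporating black holes with stable cores}, Phys.\ Rev.\ D {\bf 107}, 024005 (2023), arXiv:2209.10612.

\bibitem{Comment} R.~Carballo-Rubio, F.~Di~Filippo, S.~Liberati, C.~Pacilio, and M.~Visser, \emph{Comment on ``Regular evaporating black holes with stable cores''}, arXiv:2212.07458.

\bibitem{Reply} A.~Bonanno, A.-P.~Khosravi, and F.~Saueressig, \emph{Reply to ``Comment'' on ``Regular evaporating black holes with stable cores''}, arXiv:2402.07416.

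\bibitem{CR21} R.~Carballo-Rubio, F.~Di~Filippo, S.~Liberati, C.~Pacilio, and M.~Visser, \emph{Inner horizon instability and the unstable cores of regular black holes}, JHEP {\bf 05}, 132 (2021), arXiv:2101.05006.

\bibitem{BPS} A.~Bonanno, A.~Panassiti, and F.~Saueressig, \emph{Cauchy horizon stability and instability of regular black holes}, arXiv:2507.03581.

\bibitem{Borissova} J.~Borissova, \emph{On mass inflation and late-time divergences in limiting-curvature regular black holes}, arXiv:2611.04618.

\bibitem{BI} C.~Barrab\`es and W.~Israel, Phys.\ Rev.\ D {\bf 43}, 1129 (1991).

\bibitem{CR24} R.~Carballo-Rubio, F.~Di~Filippo, S.~Liberati, and M.~Visser, \emph{Mass inflation without Cauchy horizons}, arXiv:2402.14913.

\bibitem{CK} C.~J.~S.~Clarke and A.~Kr\'olak, J.\ Geom.\ Phys.\ {\bf 2}, 127 (1985); A.~Kr\'olak, J.\ Math.\ Phys.\ {\bf 28}, 138 (1987).

\bibitem{Hiscock} W.~A.~Hiscock, Phys.\ Lett.\ A {\bf 83}, 110 (1981).

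\bibitem{Iofa} M.~Z.~Iofa, \emph{On the mass function at the inner horizon of a regular black hole}, arXiv:2206.09460.

\bibitem{MR} D.~E.~Marshall and S.~Rohde, J.\ Amer.\ Math.\ Soc.\ {\bf 18}, 763 (2005).

\bibitem{Lind} J.~R.~Lind, Ann.\ Acad.\ Sci.\ Fenn.\ Math.\ {\bf 30}, 143 (2005).

\bibitem{BR} A.~Bonanno and M.~Reuter, Phys.\ Rev.\ D {\bf 62}, 043008 (2000).

\bibitem{FW} Z.-Y.~Fan and X.~Wang, Phys.\ Rev.\ D {\bf 94}, 124027 (2016).

\bibitem{BMP} A.~Bonanno, D.~Malafarina, and A.~Panassiti, Phys.\ Rev.\ Lett.\ {\bf 132}, 031401 (2024).

\bibitem{DKS} F.~Di~Filippo, D.~Kubiz\v{n}\'ak, and A.~Srinivasan, \emph{Mass inflation and thin shells in quasi-topological gravity}, arXiv:2604.27980.

\bibitem{Bueno} P.~Bueno, P.~A.~Cano, R.~A.~Hennigar, \'A.~J.~Murcia, and A.~Vicente-Cano, \emph{Thin shells in Lovelock and Quasi-topological gravities}, arXiv:2610.18977.

\end{thebibliography}

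\end{document}
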